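\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S^2}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Ed}{\mathcal S}
\newcommand{\g}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\scyl}{\sigma_{\rm cyl}}
\renewcommand{\phi}{\varphi}

\title[Edge energies of strongly anisotropic crystals]{The edge energy of strongly anisotropic crystals with curvature penalization in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

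\begin{document}

\begin{abstract}
We study the equilibrium shape of a three-dimensional crystal whose surface tension is nonconvex and whose energy contains a curvature term of small weight $\eps^2$. For generic surface tensions, we prove that the minimal energy exceeds that of the Wulff shape by $\eps$ times a line tension integrated over its edges, up to $o(\eps)$. The line tension is given by a periodic cell problem. No symmetry and no regularity of the Wulff shape are assumed. The topology is arbitrary when the penalization controls the second fundamental form, while for the Willmore penalization the genus may grow like $1/\eps$. For every uniaxial surface tension we obtain an explicit formula, which corresponds to the classical rounding of edges by cylinders. This picture is false in general. There are surface tensions whose almost optimal crystals are nonconvex, and others for which the Willmore penalization forces them to have at least $1/\eps$ handles.
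\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the surface tension of a crystal is a nonconvex function of the normal, some orientations are too expensive to appear in equilibrium, and the boundary jumps over them along sharp edges. The surface energy gives these edges neither a cost nor a width. Herring \cite{Her} proposed to let the energy depend on curvature as well, so that edges are rounded at a small scale. His regularization underlies the continuum theories of faceting of \cite{DGP,GJ} and the phase-field model of \cite{TLVW}. We ask what an edge costs in this model, and what it looks like.

Let $\phi:\Sph\to(0,\infty)$ be continuous and extended to $\R^3$ by positive $1$-homogeneity. Its Wulff shape is the convex body
\[
K=\{X\in\R^3:\ X\cdot\nu\le\phi(\nu)\ \text{ for all }\nu\in\Sph\},
\]
whose support function is the convex envelope $\phi^{**}$. Among sets of volume $|K|$, it minimizes $\int_{\partial E}\phi(\nu)\,d\HH^2$, and the minimum is $3|K|$. We denote by $\mathscr A$ the class of bounded smooth open sets of volume $|K|$. For $\eps>0$ and $\beta\in[0,1]$, the regularized energy is
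\[
\E^\beta_\eps(E)=\int_{\partial E}\big(\phi(\nu)+\eps^2Q_\beta(A)\big)\,d\HH^2,
\qquad Q_\beta(A)=(1-\beta)H^2+\beta|A|^2,
\]
where $\nu$ is the outer normal, $A$ is the second fundamental form and $H={\rm tr}\,A$. The choice $\beta=0$ is the Willmore penalization. By the Gauss--Bonnet formula, changing $\beta$ adds a topological term of order $\eps^2$ per handle, which is usually ignored.

For fixed $\eps$, Babadjian, Buet and Goldman \cite{BBG} recently proved that $\E^0_\eps$ is lower semicontinuous at sets with square integrable mean curvature, without convexification of $\phi$. They also showed that it is the limit of the phase-field model at $\mathcal C^2$ sets. The behavior as $\eps\to0$ is understood in the plane, through the $\Gamma$-convergence theorem of Braides and Malchiodi \cite{BM} and the asymptotic expansions of Spencer \cite{Sp}. In three dimensions, Moser \cite{Mo1,Mo2} developed an approach based on curvature varifolds. He found an energy depending on the edge lengths for a cubic structure. For a uniaxial model he obtained the limit among surfaces of revolution and a lower bound among spheres. To our knowledge, the limit was not known for general three-dimensional anisotropies.

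\medskip

Our first aim is to identify the limit of
\[
\F^\beta_\eps(E)=\frac{\E^\beta_\eps(E)-3|K|}{\eps},\qquad E\in\mathscr A.
\]
Let $\Ed$ be the set of \emph{edge points} of $K$, that is, of points where the normal cone has dimension two. For $p\in\Ed$, the unit normals form an arc $I_p$ of a great circle, with endpoints $\nu^\pm_p$. The tangent cone is the closure of the wedge $D_p=\{X:\ X\cdot\nu_p^+<0,\ X\cdot\nu_p^-<0\}$. The function
\[
W_p(\nu)=\phi(\nu)-p\cdot\nu,\qquad\nu\in\Sph,
\]
is nonnegative, vanishes at $\nu_p^\pm$, and equals $\phi-\phi^{**}$ on $I_p$. A \emph{profile} at $p$ is a smooth set $F$ which coincides with $D_p$ outside a tube around the axis of the wedge, and which is periodic along this axis, with any period $\ell>0$. We define
\begin{equation}\label{eq:cell}
\sigma_\beta(p)=\inf\Big\{\frac1\ell\int_{\text{one period of }\partial F}\big(W_p(\nu)+Q_\beta(A)\big)\,d\HH^2:\ F\text{ is a profile at }p\Big\}.
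\end{equation}
Let $\sigma_\circ(p)$ be the same infimum restricted to profiles bounded by a topological plane. By the Gauss--Bonnet formula, it does not depend on $\beta$. The lower bound uses the following two-well condition.

\smallskip
\noindent{\bf (H)} \emph{For $\HH^1$-a.e.\ $p\in\Ed$, the function $W_p$ vanishes only at $\nu_p^\pm$, and near $\nu_p^\pm$ it is bounded above and below by positive multiples of $|\nu-\nu_p^\pm|^{q^\pm}$, for some $q^\pm\in[1,2]$.}
\smallskip

The exponents and the constants may depend on $p$. Exponent $2$ corresponds to a smooth surface tension, and exponent $1$ to the cusp which produces a facet. We write $\g(E)$ for the sum of the genera of the components of $\partial E$.

\begin{theorem}\label{thm:main}
Let $\phi:\Sph\to(0,\infty)$ be continuous and let $\beta\in[0,1]$.

{\rm (i)} {\bf Lower bound.} Assume {\rm (H)} and let $E_\eps\in\mathscr A$. If $\beta>0$, or if $\beta=0$ and $\g(E_\eps)=O(1/\eps)$, then
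\[
\liminf_{\eps\to0}\F_\eps^\beta(E_\eps)\ge\int_\Ed\sigma_\beta\,d\HH^1.
\]
If $\g(E_\eps)=o(1/\eps)$, this holds with $\sigma_\circ$ in place of $\sigma_\beta$.

{\rm (ii)} {\bf Upper bound.} There are $E_\eps\in\mathscr A$ such that
\[
\limsup_{\eps\to0}\F_\eps^\beta(E_\eps)\le\int_\Ed\sigma_\beta\,d\HH^1<\infty.
\]
Up to any prescribed positive error, they can be taken with $\g(E_\eps)=O(1/\eps)$. With $\sigma_\circ$ in place of $\sigma_\beta$, the bound is achieved by sets whose boundaries are topological spheres.
\end{theorem}

Thus, under (H) and for $\beta>0$,
\begin{equation}\label{eq:expansion}
\inf_{\mathscr A}\E_\eps^\beta=3|K|+\eps\int_\Ed\sigma_\beta\,d\HH^1+o(\eps).
\end{equation}
For the Willmore penalization, the same expansion holds with $\sigma_\circ$ under any genus constraint of size $o(1/\eps)$. Condition (H) is generic: for every $\phi\in\mathcal C^3(\Sph)$, it holds for $\phi+t$ for almost every constant $t$ (Proposition \ref{prop:generic}). In particular it holds for the usual cubic anisotropy $1+a\sum_i\nu_i^4$ for almost every $a>-1$.

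The difficulty is that an almost optimal edge need not be a cylinder, or even a graph. In order to compare it with a periodic profile, one must cut out a long piece and close its ends at negligible cost. A related problem arises for gradient energies of the form $\int\eps^{-1}W(\nabla u)+\eps|D^2u|^2$, see Conti, Fonseca and Leoni \cite{CFL}, Poliakovsky \cite{Po} and Deutsch \cite{De}. We follow \cite{CFL} in starting from an optimal sequence for a problem without boundary conditions, whose energy must concentrate on the edge. A one-sided maximal inequality then provides cross sections with a single corner. Tilting these sections at random gives enough control to remove their topology at bounded cost. The reduction to this local problem uses the Brenier map as a calibration, as in the transport proof of the Wulff inequality \cite{FMP}.

\medskip

Our second aim is to test the classical picture in which an edge is rounded by a convex cylinder. The best cylinders of this kind have energy per unit length
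\[
\scyl(p)=2\int_{I_p}\sqrt{\phi-\phi^{**}}\,d\HH^1.
\]
Let $d(p)$ be the infimum of $\int_c\sqrt{W_p}\,ds$ over Lipschitz curves $c$ in $\Sph$ joining $\nu_p^-$ to $\nu_p^+$. The next result does not require (H).

\begin{theorem}\label{thm:explicit}
Assume that $2d=\scyl$ holds $\HH^1$-a.e.\ on $\Ed$. This is the case for every continuous $\phi$ which is invariant under the rotations about an axis. Then
\[
\inf_{\mathscr A}\E_\eps^1=3|K|+2\eps\int_\Ed\int_{I_p}\sqrt{\phi-\phi^{**}}\,d\HH^1\,d\HH^1(p)+o(\eps).
\]
The same formula holds for every $\beta\in[0,1]$ under any genus constraint of size $o(1/\eps)$.
\end{theorem}

In general, cylindrical rounding fails in two different ways.

\begin{theorem}\label{thm:shape}
{\rm (i)} {\bf Serrated edges.} Let $\phi_0$ be any continuous surface tension for which $\int_\Ed\scyl\,d\HH^1>0$. There is a smooth $\psi\ge0$, which is even if $\phi_0$ is even, such that $\phi=\phi_0+\psi$ has the same Wulff shape and the following property. For some $c>0$, every $\beta\in[0,1]$ and all small $\eps$,
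\[
\inf\{\E_\eps^\beta(E):E\in\mathscr A,\ \partial E\text{ is a topological sphere}\}
\le\inf\{\E_\eps^\beta(E):E\in\mathscr A\text{ convex}\}-c\eps.
\]

{\rm (ii)} {\bf Perforated edges.} There is an even Lipschitz surface tension which satisfies {\rm (H)}, whose Wulff shape is a cube, and for which the following holds for all small $\eps$. Every $E\in\mathscr A$ with $\E_\eps^0(E)\le\inf_{\mathscr A}\E_\eps^0+\eps$ satisfies $\g(E)\ge1/\eps$.
\end{theorem}

Part (i) is a geometric counterpart of the multidimensional transition layers found in \cite{JK,CFL}. Part (ii) shows that the Gauss--Bonnet term cannot always be ignored, and that the condition $o(1/\eps)$ in Theorem \ref{thm:main} is sharp. Its proof places a tiny minimal surface, one of Karcher's saddle towers \cite{Ka}, along the edge. This changes the orientation at almost no Willmore cost.

\begin{remark}
Two cases are left open. We do not prove \eqref{eq:expansion} when both (H) and the hypothesis of Theorem \ref{thm:explicit} fail. For $\beta=0$, we do not know whether sets of genus much larger than $1/\eps$ can do better than $\int_\Ed\sigma_0\,d\HH^1$.
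\end{remark}

Section 2 collects notation and elementary tools. Section 3 contains the proof of Theorem \ref{thm:main}, and Section 4 those of Theorems \ref{thm:explicit} and \ref{thm:shape}. The genericity of (H) is proved in the Appendix.

\section{Preliminaries}

We write $X=(x,y,z)$, and $B_r$ is the ball of radius $r$ centered at $0$. Positive constants $c,C$ may change from line to line. They may depend on the sequence under consideration, but not on its index. We pass to subsequences without relabeling, and omit Hausdorff measures from integrals when there is no ambiguity.

\subsection{Surfaces}

A smooth set is an open set lying locally on one side of its boundary, which is a smooth embedded surface. In constructions we also use $\mathcal C^{1,1}$ sets. These can be smoothed by mollifying local graphs, with convergence in $\mathcal C^1$ and $H^2$, hence in energy, and without changing the topology.

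The genus of an open surface is the supremum of the genera of its compact subsurfaces. It is superadditive on disjoint open subsets. It does not change when disks are attached along boundary circles or boundary arcs. Since $|A|^2=H^2-2\det A$, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\F_\eps^{\beta'}(E)\le\F_\eps^\beta(E)+8\pi(\beta'-\beta)\,\eps\,\g(E)\qquad\text{for }\beta\le\beta'.
\end{equation}

Let $\Sigma$ be a smooth surface, $\Gamma_t=\Sigma\cap\{z=t\}$, and $\nu'=(\nu_x,\nu_y)$. For a.e.\ $t$ the intersection is transversal. The plane curve $\Gamma_t$ then has normal $n=\nu'/|\nu'|$ and a curvature $k$, and for $f\ge0$ we have
\begin{equation}\label{eq:coarea}
|k|\le\frac{|A|}{|\nu'|},\qquad\int_\R\int_{\Gamma_t}f\,d\HH^1dt=\int_\Sigma f|\nu'|\,d\HH^2.
\end{equation}

\subsection{The Wulff shape}

We refer to \cite{Sch} for convex geometry. The normal cone of $K$ at $p\in\partial K$ is the convex cone generated by the zeros of $W_p=\phi-p\cdot\nu$. In particular $\phi=\phi^{**}$ on its extreme rays, and $K$ is determined by the constraints $X\cdot\nu\le\phi(\nu)$ for which $\phi(\nu)=\phi^{**}(\nu)$. The vertices, where the normal cone has dimension three, are countable. The Borel set $\Ed$ is countably $\HH^1$-rectifiable \cite{Al}, and $p\mapsto I_p$ is Borel for the Hausdorff distance.

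If $(p',I_{p'})$ is close to $(p,I_p)$, a linear map close to the identity sends $D_p$ to $D_{p'}$, and profiles to profiles. Hence $\sigma_\beta$ and $\sigma_\circ$ are upper semicontinuous functions of $(p,I_p)$, and so is $d$. They are therefore Borel. Rounding $D_p$ by a convex cylinder with radius of curvature $(W_p(\nu)+\eta)^{-1/2}$ at the normal $\nu\in I_p$, and letting $\eta\to0$, gives
\begin{equation}\label{eq:order}
\sigma_\beta(p)\le\sigma_\circ(p)\le\scyl(p)\le C\HH^1(I_p).
\end{equation}

\begin{lemma}\label{lem:parallel}
We have $\int_\Ed\HH^1(I_p)\,d\HH^1<\infty$. Set $w(p)=\int_{I_p}W_p$ and $K_r=K+B_r$. For $0<r\le1$,
\[
\int_{\partial K_r}\phi(\nu)=3|K|^{1/3}|K_r|^{2/3}+r\int_\Ed w\,d\HH^1+O(r^2),
\qquad\int_{\partial K_r}Q_\beta(A)\le\frac Cr.
\]
\end{lemma}

\begin{proof}
The surface $\partial K_r$ is $\mathcal C^{1,1}$, with principal curvatures in $[0,1/r]$. Thus $Q_\beta(A)\le2H/r$, and $\int H$ is a multiple of the mean width. This proves the last estimate. By multilinearity of mixed volumes, both $\int_{\partial K_r}\phi^{**}(\nu)$ and $3|K|^{1/3}|K_r|^{2/3}$ are equal to $3|K|+2r\HH^2(\partial K)+O(r^2)$.

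It remains to integrate $\phi-\phi^{**}$. Let $\pi(Y)=Y-\nu(Y)$ be the projection from $\partial K_1$ onto $\partial K$, and let $k_1\ge k_2$ be the principal curvatures of $\partial K_1$. The map $\pi+r\nu$ parametrizes $\partial K_r$, preserves normals, and has Jacobian $\prod_i(1-k_i+rk_i)$. The integrand vanishes unless $\pi(Y)$ is a vertex or an edge point. Almost everywhere over the vertices, $d\pi=0$ and the Jacobian is $r^2$. Almost everywhere over $\Ed$, the area formula gives $k_1=1$, so the Jacobian is $r|d\pi|+O(r^2)$. The coarea formula for maps into rectifiable sets \cite[3.2.22]{Fe} gives
\[
\int_{\pi^{-1}(\Ed)}f(\nu)|d\pi|\,d\HH^2=\int_\Ed\int_{I_p}f\,d\HH^1\,d\HH^1(p).
\]
We apply it with $f=1$ and $f=\phi-\phi^{**}$.
\end{proof}

\subsection{Sequences converging to a wedge}\label{sec:wedge}

Fix $p\in\Ed$ and drop it from the notation. We choose orthonormal coordinates in which
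\[
D=\{y<-m|x|\},\qquad\nu^\pm=\frac{(\pm m,1,0)}{\sqrt{1+m^2}},\qquad m>0.
\]
The axis is $\R e_z$. The reentrant wedge $D'=\{y<m|x|\}$ has the same two normals. For $\eta\ge0$ we set
\[
\W_\eta(E,O)=\int_{\partial E\cap O}\big((W(\nu)-\eta)_++Q_\beta(A)\big)\,d\HH^2,\qquad\W=\W_0.
\]
The zeros of $W$ lie in $I$, where $\nu_y>0$. Hence $1\le C(W(\nu)-\eta)_++C'\nu_y$ on $\Sph$ when $\eta$ is small. We multiply by a cut-off function and integrate the last term by parts in $y$. For every interval $J$ and every center $X$, this yields
\begin{equation}\label{eq:area}
\HH^2\big(\partial E\cap B_r(X)\cap\{z\in J\}\big)\le C\,\W_\eta\big(E,B_{2r}(X)\cap\{z\in J\}\big)+Cr^2.
\end{equation}

\begin{definition}
A \emph{wedge sequence} in an open set $U$ consists of numbers $L_j\to\infty$, $0\le\eta_j\to0$, and sets $E_j$, smooth in $L_jU$, such that $E_j/L_j\to D$ in $L^1_{\rm loc}(U)$ and $\W_{\eta_j}(E_j,L_jU)\le CL_j$. When $U=B_1$, its \emph{cost} is $\limsup_j\W_{\eta_j}(E_j,B_{L_j})/(2L_j)$.
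\end{definition}

The second assertion below is the Modica--Mortola argument applied to the Gauss map, in the spirit of \cite{Mo1}.

\begin{lemma}\label{lem:MM}
For a wedge sequence in $U$, every $\Phi\in\mathcal C_c(U\times\Sph)$ and every Lipschitz $g:\Sph\to\R$,
\begin{gather}
\frac1{L_j^2}\int_{\partial E_j}\Phi(X/L_j,\nu)\longrightarrow\int_{\partial D}\Phi(X,\nu_D),\label{eq:varifold}\\
\liminf_j\frac1{L_j}\int_{\partial E_j\cap L_jU}|\nabla(g\circ\nu)|\ge|g(\nu^+)-g(\nu^-)|\,\HH^1(U\cap\R e_z).\label{eq:MM}
\end{gather}
The same holds if the limit is $D'$ instead of $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:area}, a subsequence of the measures on the left of \eqref{eq:varifold} converges to some $\lambda\otimes V_X$, where the $V_X$ are probability measures. The energy bound shows that they are supported in $I$. By the divergence theorem, $(\int\nu\,dV_X)\lambda$ is $\nu_D$ times the area measure of $\partial D$. Since $\nu_y>0$ on $I$, the measure $\lambda$ is equivalent to this area measure. Since $\nu^\pm$ span the extreme rays of the cone over $I$, we get $V_X=\delta_{\nu_D(X)}$. This proves \eqref{eq:varifold}.

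Let $\chi\in\mathcal C_c^\infty(U;[0,1])$. By Stokes' theorem, the integral of $g(\nu)\,{\rm curl}(\chi e_z)\cdot\nu$ over $\partial E_j/L_j$ is at most $L_j^{-1}\int_{\partial E_j\cap L_jU}|\nabla(g\circ\nu)|$ in absolute value. By \eqref{eq:varifold} and Stokes' theorem on the two faces, it converges to $\pm(g(\nu^+)-g(\nu^-))\int_{\R e_z}\chi$. This gives \eqref{eq:MM}.
\end{proof}

\subsection{Plane curves}

A given finite system of disjoint smooth plane curves can be simplified along a third coordinate. One caps the closed curves by disks, starting with the innermost ones, and straightens a remaining arc by an isotopy. We need to do this at bounded cost for systems which may almost touch themselves.

\begin{lemma}\label{lem:untangle}
Let $P\subset\R^2$ be an open coordinate rectangle, and let $G_j$ be smooth sets in $P$ with $\int_{\partial G_j\cap P}(1+k^2)\le C$. Assume that one of the following holds in a fixed neighborhood of $\partial P$: either $\partial G_j$ is empty, or $G_j$ is the subgraph of a function with uniformly bounded slope, whose graph stays uniformly away from the horizontal sides. Along a subsequence, there are smooth sets $F_j\subset P\times\R$ and $G_j'\subset P$ such that:
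\begin{itemize}
\item $F_j=G_j\times\R$ for $z\le0$ and near $\partial P\times\R$, and $F_j=G_j'\times\R$ for $z\ge1$;
\item $\partial G_j'\cap P$ is empty in the first case, and is the graph of a function bounded in $H^2$ in the second;
\item $\partial F_j\cap\{0\le z\le1\}$ consists of disks and, in the second case, one strip, and the integral of $1+|A|^2$ over it is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Each closed component has length at least $4\pi^2/C$. We may thus parametrize $\partial G_j\cap P$, with constant speed on each component, by maps $c_j$ defined on a fixed compact $1$-manifold. They are bounded in $H^2$ and converge in $\mathcal C^1$ to an immersion $c$. We shall use finitely many linear interpolations through embeddings which are bounded in $H^2$ and have speed bounded below. With a smooth time variable $z$, each of them sweeps out a surface with bounded $\int(1+|A|^2)$.

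The multiple points of $c$ form a compact set $N\subset P$. All the branches through a point of $N$ are tangent, because the $c_j$ are embeddings. Such a point is therefore the center of a small rectangle $P'$ in which every map $\mathcal C^1$-close to $c$ consists of a fixed number of graphs over the base, away from the top and the bottom. For $c_j$ these graphs are ordered, say $f_j^1<\dots<f_j^n$. We deform $f_j^i$ linearly to $f_j^i+i\tau\chi$, where $\tau>0$ is small and $\chi\ge0$ is a cut-off function which is positive on the middle half of the base. The curves stay embedded. Their new limit has no multiple point in $\frac12P'$ and no new one elsewhere. Cover $N$ by finitely many rectangles $\frac12P'$ and repeat the operation, with all the $\tau$ so small that the graph structures persist. We are reduced to the case where $c$ is an embedding.

Choose a smooth $c_*$ close to $c$ in $\mathcal C^1$. Embeddings form a $\mathcal C^1$-open set, so we may deform $c_j$ linearly to $c_j+\chi(c_*-c_j)$. Here $\chi$ vanishes near the two ends of the arc, if there is one, and equals $1$ outside a small neighborhood of them. The curves are now independent of $j$ in a slightly smaller rectangle, outside which they are graphs. The elementary construction described above, applied to $c_*$, completes the proof.
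\end{proof}

\section{The edge energy}

\subsection{Localization on the edges}

The following reduction holds for every continuous $\phi$ and every $\beta\in[0,1]$.

\begin{proposition}\label{prop:local}
Let $\eps\to0$ along a sequence, and let $E_\eps\in\mathscr A$ satisfy $\F_\eps^\beta(E_\eps)\to\Lambda<\infty$. There is a Borel function $s:\Ed\to[0,\infty]$ with $\int_\Ed s\,d\HH^1\le\Lambda$ and the following property. If $s(p)<\infty$, suitable translates $E_j$ of sets $E_{\eps_j}/\eps_j$ form a wedge sequence at $p$ in $B_1$, of cost at most $s(p)$. If $\g(E_\eps)=o(1/\eps)$, we can also require $\g(E_j)=o(L_j)$.
\end{proposition}

\begin{proof}
{\sf Step 1.} We construct a calibration. By \cite[Theorem 1.1]{FMP}, the square of the $L^1$ distance from $E\in\mathscr A$ to the translates of $K$ is at most $C(\int_{\partial E}\phi^{**}(\nu)-3|K|)$. We may thus assume that $|E_\eps\triangle K|\to0$.

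By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{Vi}, there is a convex function $u_\eps$ on $\R^3$, with subgradients in $K$, whose gradient sends the Lebesgue measure on $E_\eps$ to that on $K$. Its pointwise Hessian has determinant $1$ a.e.\ in $E_\eps$. Hence $\Delta u_\eps\ge3\cdot{\bf 1}_{E_\eps}$ as measures. Mollifying $\nabla u_\eps$ at a sufficiently small scale, less than $\eps$, gives a smooth $T_\eps:\R^3\to K$ with
\[
\int_{\partial E_\eps}T_\eps\cdot\nu=\int_{E_\eps}{\rm div}\,T_\eps\ge3|K|-\eps^2.
\]
The measures on $\partial E_\eps$ defined by
\[
\mu_\eps=\Big(\frac{\phi(\nu)-T_\eps\cdot\nu}{\eps}+\eps Q_\beta(A)\Big)\HH^2
\]
are nonnegative and have mass at most $\F_\eps^\beta(E_\eps)+\eps$. We may assume that $\mu_\eps\rightharpoonup\mu$, and that $u_\eps-u_\eps(0)\to u$ locally uniformly.

The gradients converge a.e., so $\nabla u$ preserves the Lebesgue measure on $K$. By the uniqueness in Brenier's theorem, $Y\in\partial u(Y)$ for every $Y\in K$. Let $p\in K$ and $\xi\in\partial u(p)\subset K$. Monotonicity gives $(\xi-Y)\cdot(p-Y)\ge0$ for $Y\in K$, and the choice $Y=(p+\xi)/2$ shows that $\xi=p$. By upper semicontinuity of subdifferentials,
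\begin{equation}\label{eq:T}
T_\eps(X)\to p\qquad\text{as }(\eps,X)\to(0,p).
\end{equation}

{\sf Step 2.} We blow up. Let $s(p)=\limsup_{r\to0}\mu(\overline B_r(p))/(2r)$. The upper density theorem \cite[Theorem 2.56]{AFP} gives $\int_\Ed s\,d\HH^1\le\mu(\R^3)\le\Lambda$. Given $p$ with $s(p)<\infty$, take $r_j\to0$. Then choose $\eps_j\le r_j^2$ so small that
\[
|E_{\eps_j}\triangle K|\le r_j^4,\qquad\mu_{\eps_j}(B_{r_j}(p))\le\mu(\overline B_{r_j}(p))+r_j^2,
\]
and also $\eps_j\g(E_{\eps_j})\le r_j^2$ under the genus assumption. Set $E_j=(E_{\eps_j}-p)/\eps_j$, $L_j=r_j/\eps_j$ and $\eta_j=\sup_{B_{r_j}(p)}|T_{\eps_j}-p|$. Then $E_j/L_j\to D_p$, and $\eta_j\to0$ by \eqref{eq:T}. In $B_{r_j}(p)$ we have $\phi(\nu)-T_{\eps_j}\cdot\nu\ge(W_p(\nu)-\eta_j)_+$. Therefore $\W_{\eta_j}(E_j,B_{L_j})\le\mu_{\eps_j}(B_{r_j}(p))/\eps_j$, which bounds the cost by $s(p)$.
\end{proof}

\subsection{Good cross sections}\label{sec:slices}

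In this subsection and the next, $p$ is a point where (H) holds, and we use the notation of Subsection \ref{sec:wedge}. We treat two cases together. In the \emph{free case}, $\beta>0$ and $\sigma=\sigma_\beta(p)$. In the \emph{planar case}, $\beta=1$ and $\sigma=\sigma_\circ(p)$. In both, $Q_\beta(A)$ is comparable to $|A|^2$. We write $\omega(\nu)=\min_\pm|\nu-\nu^\pm|$, so that $W\ge c\,\omega^2$.

Let $\sigma_*<\infty$ be the infimum of the costs of wedge sequences in $B_1$ with $\eta_j=0$. In the planar case we require that $\partial E_j\cap B_{L_j}$ have genus zero. A diagonal argument shows that the infimum is attained. Covering the axis by disjoint balls, we see that
\begin{equation}\label{eq:free}
\liminf_j\W(E_j,L_jU)/L_j\ge\sigma_*\HH^1(U\cap\R e_z)
\end{equation}
whenever $E_j/L_j\to D$ locally in $U$, with genus zero in $L_jU$ in the planar case.

Next take $g(\nu)=c\min\{|\nu-\nu^-|,c\}^2$ with $c$ small. Then $|\nabla(g\circ\nu)|\le W(\nu)+Q_\beta(A)$, and \eqref{eq:MM} provides $c_*>0$, depending only on $W$ and $\beta$, such that
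\begin{equation}\label{eq:concave}
\liminf_j\W(E_j,L_jU)/L_j\ge c_*\HH^1(U\cap\R e_z)
\end{equation}
whenever $E_j/L_j\to D'$ locally in $U$.

We shall use sheared coordinates $(x,y,\bar z)$, where $\bar z=z+b\cdot(x,y)-t$ with $b\in\R^2$, $|b|\le1$ and $t\in\R$. Bars denote sets and their Euclidean geometric quantities in these coordinates. The shear preserves every cylinder parallel to $e_z$, and $\bar\nu$ is proportional to $(\nu'-b\nu_z,\nu_z)$. The map $\nu\mapsto\bar\nu$ is uniformly bi-Lipschitz and fixes $\nu^\pm$. By (H), the quantities $W(\bar\nu)$, $|\bar A|$ and the area element are thus comparable to their unsheared versions.

We also fix a smooth function $\gamma$ with $\gamma(\tau)=\tau$ for $\tau\le-1$, $\gamma(\tau)=0$ for $\tau\ge1$, and $0<\gamma'\le1$ on $(-\infty,1)$.

\begin{lemma}\label{lem:slice}
Consider a wedge sequence in $B_1$ of cost $s$, whose genus is $o(L_j)$ in the planar case, and let $s'>s$. Along a subsequence there are shears, with $|b_j|\le1$ and $|t_j|<L_j$, having the following properties.

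{\rm (a)} For every $\ell>0$, $\W_{\eta_j}(E_j,B_{L_j}\cap\{-\ell<\bar z<0\})\le s'\ell$. In the planar case, $\partial E_j$ has genus zero in this slab for some $\ell=\ell_j^0\to\infty$.

{\rm (b)} The plane $\{\bar z=0\}$ is transversal to $\partial\bar E_j$. The functions
\[
\Theta_j(\tau)=\int_{\partial\bar E_j\cap\{\bar z=\tau\}}\frac{(W(\bar\nu)-C\eta_j)_++|\bar A|^2}{|\bar\nu'|^2}\,d\HH^1,
\]
where we integrate inside the sheared ball, satisfy
\[
\Theta_j(0)+\int_{-1}^1\big(\Theta_j(\gamma(\tau))+\Theta_j(-\gamma(\tau))\big)\,d\tau\le C.
\]

{\rm (c)} For some $a>0$, the rectangle $P_j=\{|x|<aL_j,\ |y|<2maL_j\}$ is such that $2P_j\times(-aL_j,aL_j)$ lies in the sheared ball. Let $G_j$ be the section of $\bar E_j$ at $\bar z=0$. There are $R>0$ and a fixed number of points $x_j^1<\dots<x_j^N$, whose mutual distances tend to infinity, such that:
\begin{itemize}
\item in the strips $P_j\cap\{|x-x_j^i|<R\}$, the length of $\partial G_j$ is bounded;
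\item in the rest of $P_j$, we have $G_j=\{y<f_j(x)\}$, where $\big||f_j'|-m\big|\le m/2$ and $\sup\big|f_j(x)+m|x|\big|=o(L_j)$.
\end{itemize}
Moreover, for every $\theta>0$, the normal $n$ to $G_j$ satisfies
\begin{equation}\label{eq:badlength}
\limsup_j\HH^1\big(\partial G_j\cap2P_j\cap\{\omega(n)\ge\theta\}\big)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
{\sf Step 1.} We choose the section. The integral $\int_{|b|\le1}|\nu'-b\nu_z|^{-1}db$ is bounded uniformly in $\nu\in\Sph$. We can therefore choose $b_j$ so that
\begin{equation}\label{eq:tilt}
\int_{\partial\bar E_j}\frac{(W(\bar\nu)-C\eta_j)_++|\bar A|^2}{|\bar\nu'|}\,d\HH^2\le CL_j.
\end{equation}
By \eqref{eq:coarea}, $\int\Theta_j\le CL_j$.

Let $\lambda_j$ be the image of the energy measure in $B_{L_j}$ under $z+b_j\cdot(x,y)$. By F.~Riesz's rising sun lemma, the set of $t$ such that $\lambda_j((t-\ell,t))>s'\ell$ for some $\ell>0$ has measure at most $\lambda_j(\R)/s'$. This excludes at most a proportion $s/s'+o(1)$ of $(-L_j,L_j)$.

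Put $\kappa=(1-s/s')/3$. Requiring $|t|\le(1-\kappa)L_j$ excludes a proportion $\kappa$, and determines $a$. By the theorems of Fubini and Sard and Markov's inequality, (b) excludes at most a proportion $\kappa$ if its constant is large. The condition that $G_j$ differ from $\{y<-m|x|\}$ in $P_j$ by an area $o(L_j^2)$ excludes a proportion $o(1)$, if this rate is chosen slow enough. In the planar case, choose $\ell_j^0\to\infty$ such that its product with the genus is $o(L_j)$. The number of disjoint slabs of positive genus is at most the total genus, so the last condition in (a) also excludes a proportion $o(1)$. Some $t_j$ remains.

{\sf Step 2.} We describe the section. By (b) and \eqref{eq:coarea}, $\int_{\partial G_j}k^2\le C$. If $\omega(n)\ge\theta$, then $W(\bar\nu)\ge c(\theta)>0$, so (b) also gives \eqref{eq:badlength}.

Fix $\theta$ so small that $\omega(n)\le2\theta$ implies $n_y\ge c$ and a slope within $m/2$ of $\pm m$. The normal is uniformly H\"older continuous in arc length. Each point of $\partial G_j\cap P_j$ where $\omega(n)\ge2\theta$ thus lies on an arc of fixed length on which $\omega(n)\ge\theta$. By \eqref{eq:badlength}, these points are covered by a bounded number of unit disks. Grouping the abscissas of their centers along a subsequence gives the strips.

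In a strip, the divergence theorem gives $|\int_{\partial G_j}n_y|\le2R$, while $n_y\ge c$ outside a set of bounded length. Hence the length in the strip is bounded. Outside the strips, a vertical segment in $P_j$ traversed upwards can only leave $G_j$. So $G_j$ is the subgraph of a function $f_j$ with values in $[-2maL_j,2maL_j]$, which is $2m$-Lipschitz on each interval. The jump of $f_j$ across a strip is at most the length of $\partial G_j$ in it. Consequently
\begin{equation}\label{eq:coarse}
|f_j(x)-f_j(x')|\le2m|x-x'|+C.
\end{equation}
The $L^1$ convergence of the sections now gives $\sup\big|f_j+m|x|\big|=o(L_j)$. In particular the extreme values are not attained, and the bound on $f_j'$ holds everywhere outside the strips.
\end{proof}

We call $x_j^i$ a \emph{corner} if $f_j'$ changes sign across its strip. It is \emph{convex} if the sign passes from $+$ to $-$. We may assume that these properties do not depend on $j$. Convex and nonconvex corners alternate, and by (c) there is a convex corner at distance $o(L_j)$ from the origin.

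\begin{lemma}\label{lem:corner}
In the setting of Lemma \ref{lem:slice}, let $x_j=o(L_j)$ be a convex corner. Let $\ell_j\to\infty$ satisfy $\ell_j=o(L_j)$ and $\ell_j\eta_j\to0$. Assume that distinct corners are at least $\ell_j$ apart and, in the planar case, that the slab of width $\ell_j$ in {\rm (a)} has genus zero. Then $s'\ge\sigma_*$. If there is a corner at distance exactly $\ell_j$ from $x_j$, then $s'\ge\sigma_*+c_*$.
\end{lemma}

\begin{proof}
Center the picture at the point $(x_j+R,f_j(x_j+R))$ of the section, and rescale by $1/\ell_j$. By \eqref{eq:badlength} and \eqref{eq:coarse}, the sections converge locally to $\{y<f(x)\}$, where $f$ is continuous and piecewise affine with slopes $\pm m$. The corners of $f$ are the limits of the rescaled corners.

Before rescaling, (a) and \eqref{eq:area} bound the area of $\partial\bar E_j$ in the slab, within distance $M\ell_j$ of the center, by $C_M\ell_j^2$. On this portion, for every $\theta>0$ and large $j$,
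\[
\int|\bar\nu_z|\le\theta C_M\ell_j^2+C_\theta\ell_j.
\]
This integral controls the local $L^1$ distance between the sections of the slab and $G_j$. Let $b=\lim b_j$. In the original coordinates, the rescaled sets thus converge locally to the cylinder $\{y<f(x)\}$ in $\{-1<z+b\cdot(x,y)<0\}$.

Each edge of this cylinder has length one in the slab. On the same portion of the surface, replacing $\W_{\eta_j}$ by $\W$ costs at most $C_M\eta_j\ell_j^2=o(\ell_j)$. We apply \eqref{eq:free} near the convex edge and compare with (a). In the second situation we also apply \eqref{eq:concave} in a disjoint neighborhood of the adjacent edge, which is reentrant.
\end{proof}

A sequence $\ell_j$ which tends to infinity slowly enough always satisfies the first set of assumptions. Letting $s'\downarrow s$, we conclude that
\begin{equation}\label{eq:robust}
\text{every wedge sequence as in Lemma \ref{lem:slice} has cost at least }\sigma_*.
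\end{equation}

\subsection{From optimal sequences to periodic profiles}

\begin{proposition}\label{prop:cell}
We have $\sigma\le\sigma_*$.
\end{proposition}

\begin{proof}
Take a sequence attaining $\sigma_*$, and write $L=L_j$. By \eqref{eq:free} and optimality, the measures $\W(E_j,L\,\cdot)/L$ converge in $B_1$ to $\sigma_*$ times the length measure of the axis. In particular, the energy is $o(L)$ in the dilation by $L$ of any compact subset of $B_1\setminus\R e_z$.

\smallskip
{\sf Step 1.} We make the surface flat away from the axis. Fix a small $\delta>0$. For $r\in(\delta L,2\delta L)$, consider the box
\[
T_r=\{|x|\le r,\ |y|\le2mr,\ |z|\le3L/4\}.
\]
Enlarge its four faces parallel to $e_z$ by a margin $c\delta L$ within their planes. We take $c$ so small that the enlarged faces $y=\pm2mr$ stay at a distance of order $\delta L$ from $\partial D$. By \eqref{eq:coarea}, applied in the directions $x$ and $y$, and by \eqref{eq:varifold}, we can choose $r$ so that $\partial E_j$ is transversal to the enlarged faces and:
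\begin{itemize}
\item the integral of $W(\nu)+|A|^2+\sqrt{W(\nu)}\,|k|$ along its traces tends to zero;
\item the traces on $y=\pm2mr$ have length $o(L)$;
\item on $x=\pm r$, the part of the trace where $|\nu-\nu^\pm|>|\nu^+-\nu^-|/2$ has length $o(L)$;
\item $E_j\triangle D$ has area $o(L^2)$ on each face.
\end{itemize}

The traces have no closed component. Indeed, the normal of a closed plane curve takes all directions. Where it makes an angle less than $\pi/4$ with $e_z$, we have $W(\nu)\ge c$, because the projections of $\nu^\pm$ on these planes are nonzero and orthogonal to $e_z$. Such a curve would have $\int\sqrt{W(\nu)}\,|k|\ge c$.

A component meeting an original face therefore has length at least $c\delta L$. It follows that the bottom face lies in $E_j$ and the top face lies outside $\overline{E_j}$. Along a component meeting the face $x=r$, we have $\int(W(\nu)+|\partial_s\nu|^2)\to0$. So $\nu$ is uniformly close to one well, which must be $\nu^+$. Each segment of this face parallel to $e_y$ then meets $\partial E_j$ exactly once.

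The trace is thus a graph $y=-mr+g(z)$, with $g=o(L)$. Let $-m+g_1(z)$ be the slope of $\partial E_j$ in the $x$ direction along it. Then $g'$ and $g_1$ tend to zero uniformly, and
\[
\int\big(|g'|^{q^+}+|g''|^2+|g_1'|^2\big)\,dz\to0.
\]
Let $\chi$ be a cut-off function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $\xi=x-r\ge0$ and $|z|<2L/3$, we continue the surface by the graph
\[
y=-mx+g(0)+\chi\Big(\frac{\xi}{\delta L}\Big)\big(g(z)-g(0)\big)+\chi(\xi)\int_0^\xi g_1(z+\tau)\,d\tau.
\]
Positions and tangent planes match at $\xi=0$. For $0<\xi<1$, the gradient is $(-m,0)+o(1)$, and the Hessian is bounded by $o(1)+C(|g''(z)|+|g_1'(z)|+|g_1'(z+\xi)|)$. This layer has energy $o(L)$. By (H) and Poincar\'e's inequality, the energy of the part $\xi>1$ is at most
\[
C_\delta L\int\big(|g'|^{q^+}+|g''|^2\big)\,dz+C_\delta=o(L).
\]

We do the same at $x=-r$, and discard the old surface outside $T_r$. Outside a tube of radius $C\delta L$, the new set is a translate of $D$ by a vector of size $o(L)$. We translate it back, smooth it, and let $\delta\to0$ slowly with $j$.

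We obtain sets, still called $E_j$, which are defined for $|z|<2L/3$ and equal $D$ outside a tube of radius $R_j$, where $R_j\to\infty$ and $R_j=o(L)$. Their rescaled energy measures have the same limit as before in this region. In the planar case they still have genus zero.

\smallskip
{\sf Step 2.} We find two sections with a single corner. Apply Lemma \ref{lem:slice} in the balls of radius $L/6$ centered at $\pm\frac L3e_z$, with $s=\sigma_*$ and $s'=\sigma_*+c_*/2$. We get two tilted sections, meeting the axis at heights $t_j^\pm$ with $t_j^+-t_j^-\ge L/3$. Since $R_j=o(L)$, the rectangles $P_j$ contain the whole nonflat part of these sections.

If one section had several corners, we could take for $\ell_j$ the least distance between two of them. Then $\ell_j\to\infty$ and $\ell_j=o(L)$, and Lemma \ref{lem:corner} would give $s'\ge\sigma_*+c_*$. Hence each section has exactly one corner.

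We keep the part of $E_j$ between the two sections. In the next three steps we continue it beyond the upper one, and the lower one is treated in the same way. We work in the sheared coordinates and drop the bars. This affects the added energy only by a bounded factor.

\smallskip
{\sf Step 3.} We turn the surface into a cylinder. Replace $E_j$ by $\{(x,y,z):(x,y,\gamma(z))\in E_j\}$. This set is smooth, by transversality. It equals $E_j$ for $z\le-1$ and $G_j\times\R$ for $z\ge1$.

Let $\nu$ and $A$ refer to the old surface at $(x,y,\gamma(z))$. The new normal is proportional to $\mathsf N=(\nu',\gamma'\nu_z)$, so $W(\mathsf N/|\mathsf N|)\le CW(\nu)$ by (H). Differentiating twice the pull-back of the signed distance, we see that the new second fundamental form is bounded by $C(|A|+|\nu_z|)/|\mathsf N|$. The new area element is $(|\mathsf N|/|\nu'|)\,d\HH^1dz$, and the set $\{\nu'=0\}$ is negligible by \eqref{eq:tilt}. Since $\nu_z^2\le CW(\nu)$ and $|\nu'|\le|\mathsf N|\le1$, the energy in $\{-1<z<2\}$ is at most
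\[
C\int_{-1}^2\Theta_j(\gamma(z))\,dz\le C.
\]
In particular, $G_j\times\R$ has bounded energy per unit length.

\smallskip
{\sf Step 4.} We turn the section into a graph. In each strip, $\partial G_j$ consists of one arc and a bounded number of closed curves, all of bounded length. Along a subsequence, we can group them into finitely many disjoint rectangles of fixed sizes which satisfy the assumptions of Lemma \ref{lem:untangle} after translation. We apply that lemma in each of them.

At bounded cost, and within unit length in $z$, we reach a cylinder $\{y<f(x)\}$. Here $f(x)=-m|x|$ for $|x|\ge2R_j$. If $x_j$ denotes the only corner, then
\begin{equation}\label{eq:f}
\|f'\|_\infty+\int_\R|f''|^2+\int_{x>x_j}|f'+m|^{q^+}+\int_{x<x_j}|f'-m|^{q^-}\le C.
\end{equation}

\smallskip
{\sf Step 5.} We straighten the graph. Let $\chi$ now be a cut-off function equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Define $a^\pm$ by
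\[
(a^\pm)'(x)=\chi(\pm(x-x_j))\,(f'(x)\pm m),\qquad a^\pm(\pm\infty)=0.
\]
Then $f=\mp mx+a^\pm$ for $\pm(x-x_j)\ge0$. By \eqref{eq:f} and H\"older's inequality, $(a^\pm)'$ is bounded in $L^{q^\pm}\cap H^1$ and $|a^\pm|\le CR_j^{1-1/q^\pm}$.

For $\tau\in[0,1]$, set $u_\tau^\pm=\mp mx+\tau a^\pm$. The increment of $u_\tau^--u_\tau^+$ over an interval of length $l$ is $2ml+O(\sqrt l)$. Hence $\{|u_\tau^--u_\tau^+|\le1\}$ has bounded diameter. Choose a smooth even function $\rho$ with $\rho(t)=|t|$ for $|t|\ge1$, and form the smoothed minimum
\[
f_\tau=\tfrac12\big(u_\tau^-+u_\tau^+-\rho(u_\tau^--u_\tau^+)\big).
\]
The difference $f-f_1$ is bounded in $H^2$ and supported within a bounded distance of $x_j$. A linear interpolation therefore takes $f$ to $f_1$ at bounded cost. Also, $f_\tau=-m|x|$ for $|x|\ge CR_j$ and all $\tau$.

We now let $\tau=\tau(z)$ decrease from $1$ to $0$ over a length $R_j$, with $|\tau'|\le C/R_j$ and $|\tau''|\le C/R_j^2$. On the corresponding region $|x|\le CR_j$, the gradients of $\tau a^\pm$ are bounded, and
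\[
\iint\big(|\nabla(\tau a^\pm)|^{q^\pm}+|D^2(\tau a^\pm)|^2\big)\,dx\,dz\le CR_j+CR_j^2\Big(\frac{R_j^{1-1/q^\pm}}{R_j}\Big)^{q^\pm}\le CR_j.
\]
The smoothing of the minimum adds bounded terms on a set of area at most $CR_j$. By (H), this transition has energy at most $CR_j$. It ends with the fixed cylinder $\{y<f_0(x)\}$, which is invariant under the shear.

\smallskip
{\sf Step 6.} We conclude. In the original coordinates, the resulting set equals $D$ outside a tube, and equals $\{y<f_0(x)\}$ outside the range $t_j^--CR_j<z<t_j^++CR_j$. Its energy in this range is at most
\[
\sigma_*(t_j^+-t_j^-)+o(L)+CR_j.
\]
In the planar case we discard the compact components of its boundary. What remains has genus zero and one end, so it is a plane. Repeating the set periodically gives an admissible profile. Since $R_j=o(L)$ and $t_j^+-t_j^-\ge L/3$, we obtain $\sigma\le\sigma_*+o(1)$.
\end{proof}

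\subsection{Proof of Theorem \ref{thm:main}: the lower bound}

We may work along a sequence which realizes a finite lower limit. If $\beta>0$, we apply Proposition \ref{prop:local}. By \eqref{eq:robust} and Proposition \ref{prop:cell} in the free case, $s\ge\sigma_\beta$ a.e.\ on $\Ed$. Integration gives the result.

If $\g(E_\eps)=o(1/\eps)$, then \eqref{eq:GB} reduces the problem to $\beta=1$. The same argument in the planar case gives $s\ge\sigma_\circ$.

Finally, suppose that $\beta=0$ and $\g(E_\eps)\le G/\eps$. For $\beta'>0$ we have $\sigma_{\beta'}\ge(1-\beta')\sigma_0$. By \eqref{eq:GB} and the first case,
\[
\liminf_{\eps\to0}\F_\eps^0(E_\eps)\ge(1-\beta')\int_\Ed\sigma_0\,d\HH^1-8\pi\beta'G.
\]
We let $\beta'\to0$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}: the upper bound}

Let $\sigma$ be $\sigma_\beta$ or $\sigma_\circ$. It is integrable by \eqref{eq:order} and Lemma \ref{lem:parallel}. Fix $t>1$ and $\eta\in(0,1)$. We insert profiles along the rounded edges of $K_{t\eps}$, which satisfies
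\begin{equation}\label{eq:start}
\E_\eps^\beta(K_{t\eps})\le3|K|^{1/3}|K_{t\eps}|^{2/3}+\eps\Big(t\int_\Ed w\,d\HH^1+\frac Ct\Big)+O(\eps^2),
\end{equation}
with $C$ independent of $t$.

By rectifiability and Lusin's theorem, $\Ed$ is exhausted, up to a null set, by compact sets $\Ed'$ with two properties. The maps $I_p$, $\sigma$ and $w$ are continuous on $\Ed'$. Locally, $\Ed'$ lies in a $\mathcal C^1$ arc whose tangent at each $p\in\Ed'$ is the axis of $D_p$. For the latter, note that a two-sided tangent direction belongs to $\overline{D_p}\cap(-\overline{D_p})$. We fix such an $\Ed'$.

\smallskip
{\sf Step 1.} We build one block. Let $p\in\Ed'$, and take a profile whose energy per unit length is at most $\sigma(p)+\eta$. Translate it so that it agrees with $D_p+B_t$ far from the axis. Cut out $n$ periods along transversal planes. Join both ends to $D_p+B_t$ by capping the closed curves with disks and moving the remaining curve by an isotopy. The cost of these ends does not depend on $n$.

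For large $n$ we obtain a set $F$ and an open box $Z=\{|x|<\varrho,\ |y|<2m\varrho,\ |z|<L/2\}$, with $\varrho$ large, such that
\[
F\triangle(D_p+B_t)\Subset Z,\qquad\W(F,Z)\le L(\sigma(p)+2\eta).
\]
If $\sigma=\sigma_\circ$, we discard the closed components, and $\partial F\cap Z$ is then a disk.

\smallskip
{\sf Step 2.} We insert the block. As $p'\to p$ in $\Ed'$ and $\eps\to0$, the sets $(K-p')/\eps$ converge locally to $\overline{D_p}$. Indeed, they lie in $\overline{D_{p'}}$, and they contain $(K-p')/r$ for each fixed $r\ge\eps$. So the boundaries of $(K_{t\eps}-p')/\eps$ in $Z$ are graphs with bounded second derivatives, which converge in $\mathcal C^1$ to $\partial(D_p+B_t)$.

Interpolate between these two graphs in a thin collar of $\partial Z$, and use $F$ inside. The upper limit of the energy in the collar is at most a fixed multiple of its area, which we can make as small as we wish. The integral of $p\cdot\nu$ is not affected by a compactly supported modification, so we may compute the change of energy with $W_p$ in place of $\phi$. The integral of $W_p$ over $\partial(D_p+B_t)\cap Z$ is $Ltw(p)$.

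Hence, for all $p'$ in a neighborhood of $p$ in $\Ed'$ and all small $\eps$, we can modify $K_{t\eps}$ inside $p'+\eps Z$ so that the new energy minus the old one is at most
\begin{equation}\label{eq:gain}
\eps^2L\big(\sigma(p)-tw(p)+3\eta\big).
\end{equation}

\smallskip
{\sf Step 3.} We cover the edges. Choose finitely many disjoint compact sets $U_i\subset\Ed'$ which cover all but a measure $\eta$ of $\Ed'$. Each $U_i$ is taken inside the neighborhood associated with a point $p_i$, whose block is $Z_i$, of length $L_i$. We choose these neighborhoods so small that $\sigma$ and $tw$ oscillate by at most $\eta$ on them, and that the projection of $U_i$ on the axis of $D_{p_i}$ has measure at least $(1-\eta)\HH^1(U_i)$.

Then $U_i$ contains $\lfloor(1-\eta)\HH^1(U_i)/(\eps L_i)\rfloor$ points whose projections are at least $\eps L_i$ apart. For small $\eps$ all the corresponding boxes are disjoint, and we insert a block in each. The resulting set has volume $|K_{t\eps}|+O(\eps^2)$ and genus $O(1/\eps)$. Its boundary is a sphere if $\sigma=\sigma_\circ$.

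We smooth it and dilate it, by a factor $1+O(\eps)$, to a set $E_\eps\in\mathscr A$. By \eqref{eq:start} and \eqref{eq:gain},
\[
\limsup_{\eps\to0}\F_\eps^\beta(E_\eps)\le\int_{\Ed'}\sigma\,d\HH^1+t\int_{\Ed\setminus\Ed'}w\,d\HH^1+\frac Ct+C(t,\Ed')\,\eta.
\]
We let $\eta\to0$, then let $\Ed'$ exhaust $\Ed$, and finally let $t\to\infty$. A diagonal argument completes the proof.\hfill$\Box$

\section{The shape of the edges}

Condition (H) is not assumed in this section.

\subsection{Cylindrical edges}

\begin{proposition}\label{prop:geodesic}
For every family $E_\eps\in\mathscr A$, we have $\liminf_\eps\F_\eps^1(E_\eps)\ge2\int_\Ed d(p)\,d\HH^1$. If the sets $E_\eps$ are convex, then $\liminf_\eps\F_\eps^\beta(E_\eps)\ge\int_\Ed\scyl\,d\HH^1$ for every $\beta\in[0,1]$.
\end{proposition}

\begin{proof}
On convex surfaces $Q_\beta(A)\ge|A|^2$, so we may take $\beta=1$ in both assertions. By Proposition \ref{prop:local}, it suffices to bound the cost of a wedge sequence. Write ${\rm lip}\,g$ for the pointwise Lipschitz constant. Wherever $({\rm lip}\,g)^2(\nu)\le(W(\nu)-\eta_j)_+$, we have
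\begin{equation}\label{eq:young}
2|\nabla(g\circ\nu)|\le(W(\nu)-\eta_j)_++|A|^2.
\end{equation}
Fix $\delta\in(0,1)$.

For the first assertion, let $g_0$ be the distance from $\nu^-$ for the weight $\sqrt W$, so that ${\rm lip}\,g_0\le\sqrt W$. The zeros of $W$ lie on the arc $I$, so their image under $g_0$ is a compact null set. Let $O$ be an open neighborhood of this image with $|O|\le\delta$, and put $g(\nu)=(1-\delta)\,|[0,g_0(\nu)]\setminus O|$. This function is locally constant near $\{W=0\}$, and ${\rm lip}\,g\le(1-\delta)\sqrt W$. Thus \eqref{eq:young} holds for large $j$. By \eqref{eq:MM}, the cost is at least $2(1-\delta)(d(p)-\delta)$.

For the second, let $\Pi(\nu)$ be the point of $I$ at spherical distance $\min\{{\rm dist}(\nu,\nu^-),\HH^1(I)\}$ from $\nu^-$. This is a $1$-Lipschitz retraction onto $I$. Let $g(\nu)$ be the integral of $\sqrt{(W-\delta)_+}$ along $I$ from $\nu^-$ to $\Pi(\nu)$. By convexity, the normals of $E_j/L_j$ approach $I$ uniformly on compact subsets of $B_1$. So \eqref{eq:young} holds there for large $j$, and the cost is at least $2\int_I\sqrt{(W-\delta)_+}$. In both cases we let $\delta\to0$.
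\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The lower bounds follow from Proposition \ref{prop:geodesic} and \eqref{eq:GB}. The upper bounds follow from Theorem \ref{thm:main}(ii) and \eqref{eq:order}.

Suppose that $\phi$ is invariant under the rotations about an axis. At a point of $\partial K$ on this axis, the normal cone is rotationally invariant and pointed, so its dimension is not two. For $p\in\Ed$, let $\Pi$ rotate each $\nu$ about the axis onto the meridian lying in the half-plane of $p$. Then $\Pi$ is $1$-Lipschitz and $W_p(\Pi\nu)\le W_p(\nu)$, with strict inequality off this meridian. Hence $I_p$ lies on the meridian, and the image under $\Pi$ of any curve from $\nu_p^-$ to $\nu_p^+$ covers $I_p$. This gives $2d(p)=\scyl(p)$.
\end{proof}

\subsection{Serrated edges}

A cylinder takes each of its normals along a whole line. The next lemma confines a given normal to tiny conical regions, at a logarithmic cost.

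\begin{lemma}\label{lem:serration}
Let $f\in\mathcal C^\infty([-a,a])$ satisfy $f'(0)=0$, with $f''$ nowhere zero, and let $\eta>0$. There are $r,C>0$ with the following property. For every $\delta\in(0,1/2)$ there is a smooth function $u(x,z)$, which is $2\pi$-periodic in $z$ and equal to $f(x)$ near $|x|=a$, such that $|u-f|\le\eta$, $|\nabla u|\le C$ and, over one period,
\[
\int|D^2u|^2\le C|\log\delta|,\qquad|\{|\nabla u|<r\}|\le C\delta^2.
\]
\end{lemma}

\begin{proof}
Let $v=f(x)+\kappa\chi(x)\cos z$, where $\chi\in\mathcal C_c^\infty(-a,a)$ equals $1$ near $0$. For small $\kappa>0$, the only critical points of $v$ are the points $(0,i\pi)$, $i\in\mathbf Z$, and they are nondegenerate. In a small disk of radius $2s_0$ about each of them, taken as the origin, set $u=v\circ\Phi$, where
\[
\Phi(Y)=\Big((1-\zeta(s))\frac{\sqrt{s_0}}{(s^2+\delta^2)^{1/4}}+\zeta(s)\Big)Y,\qquad s=|Y|.
\]
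Here $\zeta$ is smooth and nondecreasing, vanishes for $s\le s_0$, and equals $1$ near $2s_0$. Elsewhere set $u=v$.

The map $\Phi$ is a diffeomorphism of the disk. The singular values of $D\Phi$ are comparable to $(s+\delta)^{-1/2}$, and $|D^2\Phi|\le C(s+\delta)^{-3/2}$. Since $|\nabla v(Y)|$ is comparable to $|Y|$, we find that $|\nabla u|$ is comparable to $s/(s+\delta)$ and that $|D^2u|\le C/(s+\delta)$. The estimates follow, and $|u-f|\le\eta$ if $\kappa$ and $s_0$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}{\rm (i)}]
By assumption and separability, there is $p\in\Ed$ with the following two properties. The arc $I_p$ contains a point $n$ with $\phi_0(n)>\phi_0^{**}(n)$. Every neighborhood of $(p,I_p)$ contains $(p',I_{p'})$ for a set of $p'\in\Ed$ of positive measure.

Round $D_p$ by a smooth convex cylinder with positive curvature at the normal $n$. Apply Lemma \ref{lem:serration} over the tangent plane with this normal. For some $r>0$ independent of $\delta$, we obtain profiles $F_\delta$, bounded by planes and equal to $D_p$ outside a fixed tube, with the following properties over one period. Their area in the tube is bounded, and $\int|A|^2\le C|\log\delta|$. The part where $\nu$ is within $2r$ of $n$ or $-n$ has area at most $C\delta^2$.

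Choose a smooth $\psi_0\ge0$ with $\psi_0(n)>0$, supported in $\{\phi_0>\phi_0^{**}\}$ and within distance $r$ of $\pm n$. We take it even if $\phi_0$ is even. For $M>4$, the Wulff shape of $\phi=\phi_0+M\psi_0$ is still $K$.

If $(p',I_{p'})$ is close enough to $(p,I_p)$, a linear map close to the identity sends $F_\delta$ to a profile at $p'$, and moves normals by less than $r$. With $\delta=M^{-1/2}$, we get for all these $p'$
\[
\sigma_\circ(p')\le C(|\log\delta|+M\delta^2)\le C\log M,\qquad\scyl(p')\ge c\sqrt M.
\]
For large $M$, \eqref{eq:order} then gives $\int_\Ed\sigma_\circ<\int_\Ed\scyl$. We conclude by Theorem \ref{thm:main}(ii) and Proposition \ref{prop:geodesic}.
\end{proof}

\subsection{Perforated edges}

We use Karcher's saddle towers in the following form, see \cite{Ka,PT}. Let $\tau_1,\dots,\tau_6$ be distinct unit vectors of $\R^2$ with zero sum. In cyclic order, they are the sides of a strictly convex equilateral hexagon. The associated saddle tower is a properly embedded minimal surface in $\R^2\times\R$, periodic in the last variable. Outside a tube, it consists of six normal graphs over the half-planes $\R_+\tau_i\times\R$. The graph functions converge exponentially fast to constants, together with their derivatives.

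\begin{proof}[Proof of Theorem \ref{thm:shape}{\rm (ii)}]
Let $r>0$ be a small number, fixed in Step 1. Choose a smooth even function $\psi:\Sph\to[0,1]$, supported in the two annuli $r/4\le|\nu\mp e_1|\le r$ and equal to $1$ where $r/3\le|\nu\mp e_1|\le r/2$. For $M>4$, define on $\Sph$
\[
\phi(\nu)=|\nu_1|+|\nu_2|+|\nu_3|+{\rm dist}\big(\nu,\{\pm e_1,\pm e_2,\pm e_3\}\big)+M\psi(\nu).
\]
Then $K=[-1,1]^3$, and (H) holds with $q^\pm=1$. Consider one of the eight edges of the faces with normals $\pm e_1$. Every curve joining its two wells crosses one of the annuli, so $d(p)\ge c\sqrt M$. Proposition \ref{prop:geodesic} gives
\begin{equation}\label{eq:sqrtM}
\liminf_{\eps\to0}\ \inf_{\mathscr A}\F_\eps^1\ge c\sqrt M.
\end{equation}
Here and below, the constants do not depend on $M$.

We claim that $\sigma_0\le C\log M$ on $\Ed$. On the other four edges this follows from \eqref{eq:order}. The eight remaining edges are all treated alike, so we consider the wedge $\{X_1<0,\ X_2<0\}$. There $W_p\le C+M\psi$, and $W_p$ vanishes at $e_1$ and $e_2$.

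\smallskip
{\sf Step 1.} We balance the corner. Let $\tau_1=-e_1$ and $\tau_2=-e_2$. Let $\tau_3,\dots,\tau_6$ have the polar angles $\frac\pi4\pm\frac\pi3$ and $\frac\pi4\pm\alpha$, where $\alpha\in(\frac\pi3,\frac\pi2)$ satisfies $2\cos\alpha=\sqrt2-1$. These six vectors are distinct and have zero sum. None of the last four is parallel to $e_2$.

The last four rays bound two narrow sectors outside the quadrant. In each sector we place a convex drop with its tip at the origin. It is bounded by two segments of length $2$ along the rays, joined smoothly by an arc with positive curvature in its interior. Let $G$ be the union of the quadrant and the two drops.

The normal of the drops equals $\pm e_1$ at finitely many points, all of nonzero curvature. We apply Lemma \ref{lem:serration} to $\partial G\times\R$ along the corresponding lines, with $\delta=M^{-1/2}$ and with $\eta$ so small that no intersection is created. We can now fix $r$, independently of $M$, so that the part of the drops where $\psi(\nu)\ne0$ has area at most $C/M$ per period. We also require that the normals of the five half-planes other than $\R_+\tau_2\times\R$ be at distance at least $2r$ from $\pm e_1$. The drops then contribute at most $C\log M$ to \eqref{eq:cell}.

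\smallskip
{\sf Step 2.} We remove the junction. In the unit tube around the axis, replace the six half-planes by the saddle tower scaled by a small factor $h$. We choose $h$ so that its period divides $2\pi$. Between the radii $1/2$ and $1$ the six graph functions are $O(h)$ in $\mathcal C^2$, and we cut them off there. The result is a smooth embedded periodic surface which bounds a profile.

In the unit tube, the area per period is bounded, and $\int H^2=O(h^2)$ because the tower is minimal. Outside a tube of radius $Ch$, the normals are within $r/8$ of those of the half-planes, so $\psi(\nu)=0$. Inside this smaller tube, the area per period is $O(h)$. The unit tube therefore contributes at most $C+CMh$. Taking $h\le1/M$ proves the claim.

\smallskip
{\sf Step 3.} We count the handles. By Theorem \ref{thm:main}(ii), $\inf_{\mathscr A}\F_\eps^0\le C\log M$ for small $\eps$. If $E$ is as in the statement, then \eqref{eq:sqrtM} and \eqref{eq:GB} give, for small $\eps$,
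\[
\tfrac c2\sqrt M\le\F_\eps^1(E)\le C\log M+1+8\pi\eps\,\g(E).
\]
If $M$ is fixed large enough, this implies $\eps\,\g(E)\ge1$.
\end{proof}

\section{Appendix: genericity of the two-well condition}

\begin{proposition}\label{prop:generic}
Let $\phi\in\mathcal C^3(\Sph)$. For almost every $t>-\min\phi$, the surface tension $\phi+t$ satisfies {\rm (H)} with $q^\pm=2$.
\end{proposition}

\begin{proof}
The function $u(X)=\min_{\nu\in\Sph}(\phi(\nu)-X\cdot\nu)$ is concave and Lipschitz. The boundary of the Wulff shape of $\phi+t$ is $\{u=-t\}$, and the wells at $X$ are the minimizers in this formula. Let $N_1$ be the set of points with at least three minimizers. Let $N_2$ be the set of points having a minimizer with degenerate Hessian. It suffices to prove that $\HH^2(N_1\cup N_2)=0$. Indeed, by the coarea inequality, almost every level set of $u$ then meets $N_1\cup N_2$ in an $\HH^1$-null set.

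Three distinct unit vectors are affinely independent. On $N_1$, the superdifferential of $u$ thus has dimension at least two, and $N_1$ is countably $\HH^1$-rectifiable by \cite{Al}.

For $N_2$, extend $\phi$ by $1$-homogeneity, and let $r(\nu)$ be the least eigenvalue of $D^2\phi(\nu)$ on $\nu^\perp$. This is a Lipschitz function. At a minimizer $\nu$ we have $X=\nabla\phi(\nu)-u(X)\nu$, and the spherical Hessian is $D^2\phi(\nu)-u(X){\rm Id}$ on $\nu^\perp$. Hence $N_2\subset\Psi(Z)$, where $\Psi(\nu)=\nabla\phi(\nu)-r(\nu)\nu$ and $Z$ is the closed set of those $\nu$ which are minimizers for $X=\Psi(\nu)$.

Let $\nu\in Z$ be a point of differentiability of $r$, and let $v\perp\nu$ be a unit eigenvector for $r(\nu)$. Put $\nu_s=\nu\cos s+v\sin s$ and $f(s)=\phi(\nu_s)-\Psi(\nu)\cdot\nu_s$. The function $f$ has a minimum at $0$ and $f''(0)=0$, so $f'(0)=f'''(0)=0$. Moreover
\[
f(s)+f''(s)=D^2\phi(\nu_s)[\dot\nu_s,\dot\nu_s]\ge r(\nu_s),
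\]
with equality at $s=0$. Therefore $\partial_vr(\nu)=0$, and $d\Psi(\nu)v=0$. The Jacobian of $\Psi$ vanishes a.e.\ on $Z$, and the area formula gives $\HH^2(N_2)=0$.
\end{proof}

\end{document}
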